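\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,microtype,cite}
\usepackage[margin=28mm]{geometry}
\allowdisplaybreaks

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Zon}{\mathscr{Z}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{\lVert #1\rVert_{\mathbb{T}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}

\title{The proportion of holes in the degree-sequence polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

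\begin{abstract}
The degree sequences of hypergraphs on $d$ vertices span the \emph{degree-sequence polytope} $\Zon$. A \emph{hole} is an integer point of $\Zon$ that is not a degree sequence. Bach, Eisenbrand and Pinchasi (2023) showed that holes exist for $d\ge 98$, that they lie within distance $O(d^{5/2})$ of the boundary, and that they form at most a $2^{-d+o(d)}$ fraction of the integer points. We determine the exponential rate: the fraction of holes is $4^{-d+o(d)}$, with matching upper and lower bounds. We also reduce the bound on the distance of a hole from the boundary to $O(\sqrt d)$.
\end{abstract}

\section{Introduction}

A \emph{hypergraph} on $[d]=\{1,\dots,d\}$ is a family of distinct subsets of $[d]$, called edges. We identify subsets with vectors of the cube $Q=\{0,1\}^d$, so that the \emph{degree sequence} of a hypergraph is the sum of its edges. Let $S$ be the set of all degree sequences. Its convex hull is the zonotope
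\[
\Zon=\Big\{\sum_{v\in Q}x_v v:\ 0\le x_v\le 1\Big\},
\]
the \emph{degree-sequence polytope}. The points of $(\Zon\cap\Z^d)\setminus S$ are called \emph{holes}. We study the following question.
\begin{quote}
How many holes does $\Zon$ have, and where do they lie?
\end{quote}

\subsubsection*{Integer programming}

Deciding whether $b\in S$ is a $0/1$ integer program with $d$ equations and $2^d$ variables, and it is $\mathrm{NP}$-hard~\cite{BEP}. Its linear relaxation asks whether $b\in\Zon$ and can be solved in time $2^{O(d)}$. The holes are exactly the right-hand sides on which the relaxation gives the wrong answer.

\subsection*{Contributions of this paper}

Bach, Eisenbrand and Pinchasi~\cite{BEP} proved that every hole is within distance $\sqrt d\,(d+1)^2$ of the boundary of $\Zon$. They deduced that the fraction of holes is at most $2^{-d}$ times a polynomial in $d$, and they constructed holes for all $d\ge 98$. We know of no later improvement of these bounds, and of no earlier estimate of the fraction from below.

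\textbf{The main theorem} squares the upper bound and shows that the new exponent is the right one.

\begin{theorem}\label{thm:main}
As $d\to\infty$,
\[
\frac{|(\Zon\cap\Z^d)\setminus S|}{|\Zon\cap\Z^d|}=\Big(\frac14+o(1)\Big)^d .
\]
\end{theorem}

We also gain a factor of order $d^2$ in the distance bound.

\begin{theorem}\label{thm:dist}
There is an absolute constant $C_0$ such that every integer point of $\Zon$ at Euclidean distance more than $C_0\sqrt d$ from the boundary is a degree sequence.
\end{theorem}

The inradius of $\Zon$ is of order $2^d$, so a polynomial distance bound accounts for only one factor $2^{-d}$ in Theorem~\ref{thm:main}. The second factor appears because, under almost all of the boundary, the holes are confined to a layer of thickness $2^{-d+o(d)}$. The lower bound holds because, in a layer of about this thickness, there are too few hypergraphs to reach all the integer points.

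\subsection*{Related results}

Degree sequences of graphs are described by the theorem of Erd\H{o}s and Gallai~\cite{EG}. For $k$-uniform hypergraphs with $k\ge3$, Liu~\cite{Liu} found holes in the corresponding polytope, and Deza, Levin, Meesum and Onn~\cite{DLMO} proved that recognition is $\mathrm{NP}$-complete. Brown and Mikl\'os~\cite{BM} study its parameterized complexity. The vertices of $\Zon$ are studied in~\cite{DHP}.

Our proofs borrow from several sources. Theorem~\ref{thm:dist} combines the exchange steps of~\cite{BEP}, and their plan of rounding a point pushed towards the boundary, with the partial coloring lemma of Lovett and Meka~\cite{LM}.

The normal of a typical facet is the kernel of a random $0/1$ matrix. We analyze it by Tikhomirov's \emph{inversion of randomness}~\cite{Tik}, with which he proved that such a square matrix is singular with probability $(1/2+o(1))^d$. The decomposition by scales and the random averaging argument are his. His theorem bounds the concentration of $\ip uv$ from above, whereas we also need lower bounds and control of all exponential sums, so we prove the required version in full. We use a variant of the least common denominator of Rudelson and Vershynin~\cite{RV}, taken over subsets of coordinates as in~\cite{Ver}.

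The Fourier argument that finally produces a hypergraph is of the type used by Kuperberg, Lovett and Peled~\cite{KLP}. Repairing a rounding error with a small reserve of vectors is also the basis of recent algorithms for integer programs with a fixed number of constraints, see~\cite{CMZ}. The lower bound uses the classical dissection of a zonotope into parallelepipeds~\cite{She,Sta}, and a second moment computation like the one for number partitioning in~\cite{KKLO}.

\section{At most a $4^{-d+o(d)}$ fraction of the integer points are holes}\label{sec:upper}

Throughout, $d$ is large and $n=d+1$. We write $|x|$ for the Euclidean norm, $\tn x$ for the Euclidean distance from $x$ to the integer lattice, $x_J$ for the restriction of $x$ to the coordinates in $J$, and $\Ball$ for the open unit ball. The all-ones vector is $\one$. We put $\ee(t)=e^{2\pi it}$ and $\hat f(t)=\int f(s)\ee(-st)\,ds$. Unless stated otherwise, a random $v$ is uniform on $Q$.

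In this section we fix $0<\eta<1/40$ and set $m=\lceil\eta d\rceil$. Outside Section~\ref{sec:dist}, the positive constants $c,C$ and the implied constants of this section may depend on $\eta$.

The center of $\Zon$ is $z=2^{d-2}\one$. The \emph{cone} over a facet is its convex hull with $z$. The \emph{shell} is the set of points $z+\lambda(p-z)$ with $p\in\partial\Zon$ and $|\lambda-1|\le d\,2^{3-d}$, and we say that such a point lies \emph{over} $p$.

\begin{observation}\label{obs:shell}
The shell contains all points within distance $d$ of $\partial\Zon$. A point of the shell over $p$ is within distance $2d^{3/2}$ of $p$. The part of the shell over a facet has $O(d^22^{-d})$ times the volume of the cone over that facet. Moreover, $|\Zon\cap\Z^d|=(1+o(1))\vol\Zon$.
\end{observation}

\begin{proof}
The support function of $\Zon-z$ at a unit vector $u$ is
\[
\tfrac12\sum_{v\in Q}|\ip uv|\ge 2^{d-1}\,\E|\ip u{v-\tfrac12\one}|\ge 2^{d-3},
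\]
by symmetry and Khintchine's inequality. Also $\Zon\subseteq[0,2^{d-1}]^d$. Thus $\Zon$ lies between the balls of radii $2^{d-3}$ and $2^{d-2}\sqrt d$ about $z$, which gives the first three statements. For the last one, center a unit cube at each integer point.
\end{proof}

In Section~\ref{sec:tools} we define \emph{regular} unit vectors. A facet is regular if its outer unit normal is regular. The upper bound follows from Theorem~\ref{thm:dist} and the next two theorems.

\begin{theorem}\label{thm:regular}
The cones over the facets that are not regular have total volume at most $2^{-(1-3\eta)d}\vol\Zon$.
\end{theorem}

\begin{theorem}\label{thm:local}
Let $F$ be a regular facet with outer unit normal $u$, and let $\delta=2^{30m-d}$.
\begin{itemize}
\item[(a)] An interval of length $2\delta$ contains $\ip uv$ for at most $C2^{30m}$ vectors $v\in Q$.
\item[(b)] If $b\in\Zon\cap\Z^d$ is within distance $d^2$ of $F$, and at distance at least $\delta$ from the hyperplane containing $F$, then $b\in S$.
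\end{itemize}
\end{theorem}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
By Theorem~\ref{thm:dist}, if $b$ is a hole and $v\in Q$, then the unit cube centered at $b+v$ lies in the shell.

Consider first the holes at distance more than $d^2/2$ from every regular facet. The unit cubes centered at them lie over facets that are not regular. By Observation~\ref{obs:shell} and Theorem~\ref{thm:regular}, their number is $O(d^22^{3\eta d}4^{-d})\vol\Zon$.

Let $H$ be the set of the remaining holes, and map $(b,v)\in H\times Q$ to $b+v$. The image has $O(d^22^{-d})\vol\Zon$ elements. Fix $(b,v)$ and a regular facet $F$, with normal $u$, within distance $d^2/2$ of $b$. If $(b',v')$ has the same image, then $b'$ is within distance $d^2$ of $F$. By Theorem~\ref{thm:local}(b), both holes are within distance $\delta$ of the hyperplane of $F$, so $|\ip u{v'-v}|\le\delta$. By part~(a), the map is at most $C2^{30m}$ to one. Hence $|H|=O(d^22^{30m}4^{-d})\vol\Zon$. Since $\eta$ can be arbitrarily small, the bound follows.
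\end{proof}

\subsection{Regular vectors and other tools}\label{sec:tools}

Let $B$ be a $(d-1)\times d$ matrix with independent rows uniform on $Q$. Fix an absolute constant $K$ such that the operator norm satisfies
\begin{equation}\label{eq:norm}
\|B-\tfrac12\one\one^\top\|\le \tfrac K2\sqrt{d-1}
\end{equation}
with probability at least $1-4^{-d}$; this is standard, see~\cite[Lemma~3.4]{Tik}. Let $\sigma=\sigma(\eta)>0$ be a small constant, to be chosen in Section~\ref{sec:regular}. Put
\[
\kappa=\log d,\qquad T=d^{1/10},\qquad \gamma_*=2^{8m-d}.
\]
For $0<\gamma\le2$ let $\phi_\gamma(s)=\gamma^{-1}e^{-\pi s^2/\gamma^2}$, so that $\hat\phi_\gamma(t)=e^{-\pi\gamma^2t^2}$. Let $\chi$ be the continuous function that is $1$ on $[-T,T]$, $0$ outside $[-2T,2T]$, and linear in between. Its inverse Fourier transform $\check\chi$ is the de la Vall\'ee Poussin kernel, and $\|\check\chi\|_1\le3$. The high-frequency part of $\phi_\gamma$ is $\phi^\sharp_\gamma=\phi_\gamma-\phi_\gamma*\check\chi$. Both $g=\phi_\gamma$ and $g=\phi_\gamma^\sharp$ satisfy
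\begin{equation}\label{eq:kernel}
\|g\|_1\le4,\qquad \|g\|_\infty\le\gamma^{-1},\qquad \|g'\|_\infty\le2\gamma^{-2}.
\end{equation}
The \emph{band} of $\phi_\gamma$ is $\{|t|\le\kappa/\gamma\}$, and the band of $\phi^\sharp_\gamma$ is $\{T\le|t|\le\kappa/\gamma\}$. In both cases $|\hat g|\le1$ everywhere, and $|\hat g|\le e^{-\pi\kappa^2}$ outside the band.

Call a set $A\subseteq[d]$ \emph{large} if $|A|\ge d-d^{1/4}$. A unit vector $u$ is
\begin{itemize}
\item[-] \emph{spread} if $|\ip u\one|\le K$ and $\sum_{i:\,|u_i|\le d^{-1/4}}u_i^2\ge\sigma^2$;
\item[-] \emph{$\gamma$-aperiodic} if $\tn{tu_J}>6\kappa$ whenever $|J|=m$ and $T\le|t|\le3\kappa/\gamma$;
\item[-] \emph{$\gamma$-mixing} if the following holds for each $g\in\{\phi_\gamma,\phi^\sharp_\gamma\}$, each large $A$, each $J\subseteq A$ of size $2m$ and each $\theta\in\R^d$: if $\tn{\theta_J+tu_J}\ge2\kappa$ for all $t$ in the band of $g$, then
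\begin{equation}\label{eq:mix}
\sup_{s\in\R}\big|\E\, g(\ip{u_A}{v_A}-s)\,\ee(\ip{\theta_A}{v_A})\big|\le d^{-100}.
\end{equation}
\end{itemize}
It is \emph{regular} if it is spread, $\gamma_*$-aperiodic and $\gamma_*$-mixing.

\begin{lemma}\label{lem:llt}
Let $\gamma\le1$ and let $u$ be spread, $\gamma$-aperiodic and $\gamma$-mixing. For large $A$, the function $f_A(s)=\E\,\phi_\gamma(\ip{u_A}{v_A}-s)$ satisfies:
\begin{itemize}
\item[(i)] $f_A(s)\le C$ for all $s$;
\item[(ii)] $|f_A(s)-f_A(s')|\le C|s-s'|+2d^{-100}$ for all $s,s'$;
\item[(iii)] $f_A(s)\ge c$ if $|s-\frac12\ip{u_A}\one|\le K+3$.
\end{itemize}
In particular, $\Pb(|\ip uv-s|\le r)\le Cr$ for all $s$ and all $r\ge\gamma$.
\end{lemma}

\begin{proof}
By aperiodicity, \eqref{eq:mix} applies with $g=\phi_\gamma^\sharp$ and $\theta=0$. So $f_A(s)$ is within $d^{-100}$ of
\begin{equation}\label{eq:low}
\int\chi(t)\hat\phi_\gamma(t)\,\ee\big(t(\tfrac12\ip{u_A}\one-s)\big)\prod_{i\in A}\cos(\pi tu_i)\,dt .
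\end{equation}
Let $A'=\{i\in A:|u_i|\le d^{-1/4}\}$ and $\tau=|u_{A'}|$. Since $A$ is large, $\sigma^2/2\le\tau^2\le1$. Uniformly for $|t|\le2T$, the product over $A'$ equals $\exp(-(1+o(1))\pi^2\tau^2t^2/2)$. Hence \eqref{eq:low} and its derivative in $s$ are bounded, which proves (i) and (ii).

Replacing $\chi$ by $1$ and the product over $A'$ by $\exp(-\pi^2\tau^2t^2/2)$ changes \eqref{eq:low} by $o(1)$. The result is the density, at $s-\frac12\ip{u_A}\one$, of a sum of two independent variables. One is a centered Gaussian with variance between $\sigma^2/8$ and $1$. The other is $\sum_{i\in A\setminus A'}u_i(v_i-\frac12)$, which lies in $[-1,1]$ with probability at least $3/4$. This proves (iii). The last statement follows from (i).
\end{proof}

The next lemma will show that almost every vector is mixing. It is a complex-valued variant of the averaging theorem in~\cite[Section~4]{Tik}.

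\begin{lemma}\label{lem:avg}
Let $\beta=e^{-\kappa^2}$ and $d-3m\le k\le d$. Let $f_0:\R\to\mathbb C$ satisfy
\[
\|f_0\|_1\le1,\qquad \|f_0\|_\infty\le2^{d-8m},\qquad\|f_0'\|_\infty\le4^d,\qquad\|\hat f_0\|_\infty\le\beta^3 .
\]
Fix real numbers $\theta_1,\dots,\theta_k$, let $w_1,\dots,w_k$ be independent and uniform on $[-2,2]$, and put
\[
f_j(s)=\tfrac12\big(f_{j-1}(s)+\ee(\theta_j)f_{j-1}(s+w_j)\big).
\]
Then $\Pb(\|f_k\|_\infty>3\beta)\le3\cdot16^d\beta^m$.
\end{lemma}

\begin{proof}
The four norms in the hypothesis, and $\|f_j\|_2$, do not increase with $j$. We first prove the following statement, conditionally on $w_1,\dots,w_i$.
\begin{quote}
$(*)$ Let $h\ge\beta$ satisfy $\|f_i\|_1\le\beta h$ or $\|f_i\|_2^2\le\beta h^2$, and let $m\le r\le k-i$. Then $\|f_{i+r}\|_\infty\le2h+2^{m-r}\|f_i\|_\infty$, except with probability $16^d\beta^m$.
\end{quote}
We may take $i=0$. Every set $\{|f_j|>h\}$ has measure at most $\beta$. Let
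\[
U=\{s:|f_r(s)|>h+2^{m-r}\|f_0\|_\infty\}.
\]
Given $s_r\in U$, define $s_{r-1},\dots,s_0$ as follows. Of the two points $s_j$ and $s_j+w_j$, let $s_{j-1}=s_j+a_jw_j$ be one at which $|f_{j-1}|$ is largest, where $a_j\in\{0,1\}$. The other point is $s_{j-1}+(1-2a_j)w_j$. Call step $j$ \emph{high} if $|f_{j-1}|>h$ at that other point. We always have $|f_{j-1}(s_{j-1})|\ge|f_j(s_j)|$, and at a step that is not high,
\[
|f_{j-1}(s_{j-1})|-h\ge2\big(|f_j(s_j)|-h\big).
\]
Hence $|f_0(s_0)|>h$ and at least $m$ steps are high.

Now fix $s_0$ and $a\in\{0,1\}^r$ instead. Then $s_{j-1}$ and $f_{j-1}$ are determined by $w_1,\dots,w_{j-1}$, so step $j$ is high with conditional probability at most $\beta$. Thus $m$ or more steps are high with probability at most $2^r\beta^m$. For given $a$ and $w$, the map $s_0\mapsto s_r$ is a translation. Summing over $a$ and integrating over $\{|f_0|>h\}$, we find that the expected measure of $U$ is at most $4^d\beta^{m+1}$. If the bound in $(*)$ fails, then $U$ has measure at least $\beta4^{-d}$, by the bound on the derivative. Markov's inequality gives $(*)$.

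We use three stages. First, $(*)$ with $h=1/\beta$ and $r=d-7m$ gives $\|f_j\|_\infty\le3/\beta$ for $j\ge d-7m$, and hence $\|f_j\|_2^2\le3/\beta$.

Second, consider the next $2m$ steps. With $f=f_{j-1}$ and $R(w)=\int f(s+w)\overline{f(s)}\,ds$,
\[
\|f_j\|_2^2\le\tfrac12\|f\|_2^2+\tfrac12|R(w_j)|,\qquad \int|R|^2=\int|\hat f|^4\le\beta^6\|f\|_2^2 .
\]
So if $\|f\|_2^2>\beta^3$, then $\|f_j\|_2^2\le\frac34\|f\|_2^2$ except with conditional probability $\beta^3$. With probability at least $1-4^m\beta^{3m}$ there are fewer than $m$ exceptions. Then the squared $L^2$ norm at the end of this stage is at most $\max\{\beta^3,(3/4)^m\cdot3/\beta\}=\beta^3$.

Third, $(*)$ with $h=\beta$ and $r=2m$ gives $\|f_{d-3m}\|_\infty\le2\beta+2^{-m}\cdot3/\beta\le3\beta$.
\end{proof}

To pass from Lebesgue measure to the kernel of $B$, we use a continuous form of the random rounding argument of~\cite{Liv,Tik}.

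\begin{lemma}\label{lem:compare}
Let $\rho>0$ and $L\ge1$. Let $X$ be a set of unit vectors $u$, each satisfying $\Pb(|\ip uv|\le r)\le Lr$ for all $r\ge\rho$. Then
\[
\Pb(X\cap\ker B\ne\emptyset)\le\frac{(CL)^d}{\rho}\cdot\frac{\vol(X+\rho\Ball)}{\vol\Ball}.
\]
\end{lemma}

\begin{proof}
Let $q(w)=\E_v\exp(-\ip wv^2/\rho^2)$. Take $u\in X$ and $\xi$ uniform on $\rho\Ball$, so that $\E\ip\xi v^2\le\rho^2$ for each $v\in Q$. Distinguishing whether $|\ip\xi v|\ge|\ip uv|/2$, we get
\[
\E_\xi\, q(u+\xi)\le\E_v\min\Big\{1,\frac{8\rho^2}{\ip uv^2}\Big\}\le\int_0^1L\rho\sqrt{8/y}\,dy\le6L\rho .
\]
If $Bu=0$, then also $\E_\xi|B(u+\xi)|^2\le d\rho^2$. By Markov's inequality, whenever $X$ meets $\ker B$, the set
\[
\{w\in X+\rho\Ball:\ q(w)\le24L\rho,\ |Bw|^2\le4d\rho^2\}
\]
has volume at least $\frac12\rho^d\vol\Ball$. For fixed $w$ we have $\Pb(|Bw|^2\le4d\rho^2)\le e^{4d}q(w)^{d-1}$. So the expected volume of this set is at most $e^{4d}(24L\rho)^{d-1}\vol(X+\rho\Ball)$, and the lemma follows.
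\end{proof}

Finally, let $\Delta=|\det(v_1,\dots,v_d)|$ for independent uniform $v_i\in Q$. The volume formula for zonotopes~\cite{She} reads
\begin{equation}\label{eq:vol}
\vol\Zon=\frac{2^{d^2}}{d!}\,\E\Delta .
\end{equation}

\begin{claim}\label{cl:det}
We have $\E\Delta\ge d^{d/2}e^{-O(d)}$, and $(\E\Delta^{2p})^{1/2p}\le(en)^{2+p/2}\,\E\Delta$ for every integer $p\ge1$.
\end{claim}

\begin{proof}
By elementary row and column operations, $2^d\Delta$ is distributed as the absolute determinant $D$ of an $n\times n$ matrix of independent signs, and $\E D^2=n!$. Write $D$ as the product of the distances of each row from the span of the previous ones. Even moments of linear forms in signs are at most the corresponding Gaussian moments. Averaging this over the directions in a $k$-dimensional subspace, the projection of a row to that subspace has $2p$-th moment at most $k(k+2)\cdots(k+2p-2)\le k^pe^{p^2/k}$. Hence $\E D^{2p}\le(n!)^p(en)^{p^2}$. By H\"older's inequality, $\E D\ge(\E D^2)^{3/2}(\E D^4)^{-1/2}\ge\sqrt{n!}\,(en)^{-2}$.
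\end{proof}

\subsection{Proof of Theorem~\ref{thm:dist}}\label{sec:dist}

Small values of $d$ are covered by increasing $C_0$. For $y\in\R^d$, let $\bar y$ be the orthogonal projection of $(y,0)\in\R^n$ to $V=\{x\in\R^n:\sum_ix_i=0\}$. This is a linear isomorphism, with inverse $y_i=\bar y_i-\bar y_n$. Put $q^*=\overline{q-z}$. Let $e_1,\dots,e_d$ be the unit vectors of $\R^d$ and let $e_n=-\one$. Replacing $q$ by $q-e_i+e_j$ moves one unit from $q_i^*$ to $q_j^*$.

The first claim collects the exchange steps of~\cite{BEP}.

\begin{claim}\label{cl:transfer}
If $q\in S$ and $q^*_i>q^*_j$, where $i,j\in[n]$, then $q-e_i+e_j\in S$.
\end{claim}

\begin{proof}
Fix a hypergraph realizing $q$. If $i,j\le d$, then $q_i>q_j$, so in some edge we can replace $i$ by $j$ without creating a repeated edge. For the other cases, note that the sets containing a vertex $k$ form $2^{d-2}$ pairs, each with sum $\one+e_k$. If $i=n$, then $q_j<2^{d-2}$, and we add a pair for $k=j$ that contains no edge. If $j=n$, then $q_i>2^{d-2}$, and we delete a pair for $k=i$ that consists of two edges.
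\end{proof}

These steps preserve $\ip q\one$ modulo $n$. That residue is cheap to correct.

\begin{claim}\label{cl:residue}
By adding or deleting at most two edges of a hypergraph, the sum of its degrees can be given any residue modulo $n$.
\end{claim}

\begin{proof}
For $1\le k\le d-1$, there are two $k$-sets that are both edges or both non-edges. Hence one of the changes $-k,+k$ can be made in two different ways. Let $A\subseteq\Z/n\Z$ consist of $0$ and these changes. Then $A\cup(-A)=\Z/n\Z$ and $0\in A$. So $|A|>n/2$, and $A+A=\Z/n\Z$.
\end{proof}

Let $b$ be the integer point in the theorem. Order $[n]$ so that $b^*$ is nonincreasing, and let $F_k(y)$ be the sum of the first $k$ coordinates of $\bar y$ in this order. Then $F_0=F_n=0$, and $|F_k(v)-F_{k'}(v)|\le|k-k'|$ for $v\in Q$. For $0\le k\le n$ put
\[
G(k)=n^{1/3}\min\{k,n-k\}^{2/3},\quad\text{except that } G(1)=G(n-1)=1 .
\]
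Note that $|F_k(v)|\le\min\{k,n-k\}\le G(k)$ for $v\in Q$.

\begin{lemma}\label{lem:round}
There is an absolute constant $C_1$ such that for every $y\in\Zon$ some $q\in S$ satisfies $|F_k(q-y)|\le C_1G(k)$ for all $k$.
\end{lemma}

\begin{proof}
We use~\cite[Theorem~4]{LM}, with its error parameter tending to $0$: if $x\in[0,1]^r$, $a_j\in\R^r$, $\lambda_j\ge0$ and $\sum_je^{-\lambda_j^2/16}\le r/16$, then some $x'\in[0,1]^r$ has at least $r/2$ integral coordinates and satisfies $|\ip{a_j}{x'-x}|\le\lambda_j|a_j|$ for all $j$.

For $l\ge1$ let $N_l$ consist of $1$, the numbers $\lceil\frac n2(j/l)^3\rceil$ with $0\le j\le l$, and their images under $k\mapsto n-k$. Then $|N_l|\le2l+4$, and every $k$ is within $3G(k)/l$ of $N_l$. Indeed, for $2\le k\le n/2$ take $j=\lfloor l(2k/n)^{1/3}\rfloor$.

Write $y=\sum x_vv$, and suppose that the number $r$ of fractional coefficients exceeds a large constant $r_0$. Let $l=\lfloor r/100\rfloor$. Apply the quoted theorem to the fractional coefficients, with the following linear forms:
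\begin{itemize}
\item[-] $F_{k'}$ for $k'\in N_l$, with $\lambda=0$;
\item[-] $F_{k''}-F_{k'}$ for $k'\in N_l$ and $k''\in N_{r^2}$, with $\lambda=8\sqrt{\log r}$.
\end{itemize}
This is allowed, since $\sum e^{-\lambda^2/16}\le r/50+4+O(1/r)$. Given $k$, let $k'\in N_l$ and $k''\in N_{r^2}$ be nearest to it. Then $F_k$ changes by at most
\[
8\sqrt{r\log r}\,|k''-k'|+r|k-k''|=O\big(\sqrt{(\log r)/r}\,\big)\,G(k).
\]
Repeat this step. As $r$ at least halves each time, the changes add up to $O(G(k))$. Rounding the last $r_0$ or fewer coefficients arbitrarily costs at most $r_0G(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
Let $k_0$ be the position of the index $n$ in our order. Let $G'=G$, except that if $1<k_0<n$ we raise the smaller of $G(k_0-1)$ and $G(k_0)$ to the larger. The increments $g_k=G'(k)-G'(k-1)$ satisfy $|g_{k_0}|\le1$ and
\[
\sum_kg_k^2=O\Big(n^{2/3}\sum_{k\le n}k^{-2/3}\Big)=O(n).
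\]
The vector $y\in\R^d$ with $F_k(y)=G'(k)$ for all $k$ has the coordinates $g_k-g_{k_0}$, $k\ne k_0$. So $|y|=O(\sqrt d)$, and $b+(C_1+2)y\in\Zon$ if $C_0$ is large enough.

Apply Lemma~\ref{lem:round} to this point, and then Claim~\ref{cl:residue}. We obtain $q\in S$ with $\ip q\one\equiv\ip b\one\pmod n$ and $F_k(q-b)\ge0$ for all $k$. Thus $q^*-b^*$ is an integer vector with sum zero and nonnegative partial sums. Suppose that it is nonzero. Let $i$ be the first index at which it is positive, and $j$ the first at which it is negative. Then $i$ precedes $j$, so $q^*_i>b^*_i\ge b^*_j>q^*_j$. By Claim~\ref{cl:transfer} we may move one unit from $i$ to $j$ and stay in $S$. The partial sums stay nonnegative and $\|q^*-b^*\|_1$ decreases. After finitely many steps we reach $b$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:regular}}\label{sec:regular}

Let $\mathcal E$ be the event that $\ker B$ contains a unit vector that is not regular. We show that
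\begin{equation}\label{eq:E}
\Pb(\mathcal E)\le2^{-(1-\eta)d}.
\end{equation}
This suffices. Indeed, the cone over the facet with normal $u$ has volume $\frac1{2d}\sum_I\sum_{v\in Q}|\det(I,v)|$, where $I$ runs over the $(d-1)$-subsets of $Q\cap u^\perp$. Each independent $I$ belongs to two facets. Let $B$ have the rows $v_1,\dots,v_{d-1}$. By \eqref{eq:vol}, the cones in the theorem make up a fraction at most $\E[\Delta1_{\mathcal E}]/\E\Delta$ of the volume. By H\"older's inequality and Claim~\ref{cl:det} with $p=\lceil1/\eta\rceil$, this is at most $d^{O(1)}\Pb(\mathcal E)^{1-\eta}\le2^{-(1-3\eta)d}$.

\paragraph{Vectors that are not spread.}
This is the usual argument for compressible vectors~\cite{RV,Tik}. Assume \eqref{eq:norm}, and let $u\in\ker B$ be a unit vector. Then $|\ip u\one|\le K$. If $u$ is not spread, then $u=y+y'$, where $y\in d^{-1}\Z^d$ has at most $\sqrt d$ nonzero coordinates and $|y'|\le2\sigma$. Let $s\in d^{-1}\Z$ be nearest to $\frac12\ip{y'}\one$. There are $2^{o(d)}$ possible pairs $(y,s)$.

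By \eqref{eq:norm}, $|By+s\one|\le2K\sigma\sqrt d$. So all but $4K^2\sigma d$ rows $v$ of $B$ satisfy $|\ip yv+s|\le\sqrt\sigma$. For fixed $(y,s)$ and small $\sigma$, a row does so with probability at most $1/2$. If some $|y_i|>2\sqrt\sigma$, this follows by conditioning on the other coordinates of $v$. Otherwise it follows from the Berry--Esseen theorem, since $|y|\ge1/2$. Take a union bound over $(y,s)$ and over the set of exceptional rows, and choose $\sigma$ small in terms of $\eta$. We find that $\ker B$ contains a unit vector that is not spread with probability at most $\frac12\,2^{-(1-\eta)d}$.

\medskip
Now let $u$ be spread but not regular. Let $\gamma\in\{1,\frac12,\frac14,\dots,\gamma_*\}$ be the largest value for which $u$ is not both $\gamma$-aperiodic and $\gamma$-mixing. By Lemma~\ref{lem:llt} at scale $2\gamma$, or trivially if $\gamma=1$,
\begin{equation}\label{eq:prev}
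\E\,\phi_{2\gamma}(\ip{u_A}{v_A}-s)\le C,\qquad \Pb(|\ip uv|\le r)\le Cr
\end{equation}
for all large $A$, all $s$ and all $r\ge\gamma$. Fix $\gamma$, and divide the corresponding vectors $u$ into two sets.

\paragraph{The set $X_1$ of those that are not $\gamma$-aperiodic.}
For each $w\in X_1+\gamma\Ball$ we have $|w|\le2$, and there are a set $J$ of size $m$ and an integer $t\in[T,3\kappa/\gamma+1]$ with $\tn{tw_J}\le6\kappa+3\kappa+2\le10\kappa$. There are at most $C^d$ pairs $(J,t)$. On $2\Ball$, the density of a Gaussian vector $\xi$ with covariance $I/d$ is at least $C^{-d}/\vol\Ball$. If $\tn{t\xi_J}\le10\kappa$, then $\tn{t\xi_i}\le C\kappa/\sqrt d$ for at least half of the $i\in J$. For each $i$ this has probability at most $C\kappa(d^{-1/2}+1/t)\le C\kappa/T$. Hence
\[
\vol(X_1+\gamma\Ball)/\vol\Ball\le C^d(C\kappa/T)^{m/2}\le e^{-cd\log d}.
\]
Lemma~\ref{lem:compare} with $\rho=\gamma$ and $L=C$ shows that $X_1$ meets $\ker B$ with probability at most $e^{-cd\log d}$.

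\paragraph{The set $X_2$ of those that are not $\gamma$-mixing.}
Let $\rho=\gamma d^{-102}$, and let $(g,A,J,\theta)$ witness the failure for $u\in X_2$. Replace $u$ by any $w\in u+\rho\Ball$, and replace $\theta$ by a nearest point $\theta'$ of $d^{-102}\Z^d$, taken modulo $\Z^d$. For $|h|\le\gamma$ we have
\[
\phi_\gamma(x)\le2\phi_{2\gamma}(x),\qquad|\phi_\gamma(x+h)-\phi_\gamma(x)|\le C(|h|/\gamma)\,\phi_{2\gamma}(x).
\]
By \eqref{eq:prev} and $\|\check\chi\|_1\le3$, the left side of \eqref{eq:mix} therefore changes by $O(d^{-101})$, and it stays above $d^{-100}/2$. Also $\tn{\theta'_J+tw_J}\ge\kappa$ for all $t$ in the band of $g$.

There are $d^{O(d)}$ tuples $(g,A,J,\theta')$. Fix one, let $w$ be uniform on $[-2,2]^d$, and condition on a value of $w_J$ that satisfies the last inequality. Put
\[
f_0(s)=\tfrac14\,\E_v\, g(\ip{w_J}{v_J}+s)\,\ee(\ip{\theta'_J}{v_J}).
\]
Since $|\cos\pi x|\le e^{-4\tn x^2}$, we have, both inside and outside the band,
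\[
|\hat f_0(t)|\le|\hat g(t)|\prod_{i\in J}|\cos\pi(\theta'_i+tw_i)|\le e^{-3\kappa^2}.
\]
Together with \eqref{eq:kernel}, this lets us apply Lemma~\ref{lem:avg} to the coordinates in $A\setminus J$. As $12e^{-\kappa^2}<d^{-100}/2$, we obtain
\[
\vol(X_2+\rho\Ball)\le d^{O(d)}e^{-m\kappa^2}.
\]
Lemma~\ref{lem:compare} with $L=Cd^{102}$ shows that $X_2$ meets $\ker B$ with probability at most $e^{-cd\log^2d}$.

Summing over the at most $d$ values of $\gamma$ proves \eqref{eq:E}, and with it Theorem~\ref{thm:regular}.\qed

\subsection{Proof of Theorem~\ref{thm:local}}

Let $u$ be regular and write $\gamma=\gamma_*$. Part (a) is contained in Lemma~\ref{lem:llt}.

For $|s|\le1$ define the \emph{window} $W_s=\{v\in Q:|\ip uv-s|\le d\gamma\}$. Outside $W_s$ we have $\phi_\gamma(\ip uv-s)\le e^{-d^2}$, so $W_s$ is nonempty by Lemma~\ref{lem:llt}(iii). Let $\nu_s$ be the probability measure on $W_s$ with weights proportional to $\phi_\gamma(\ip uv-s)$. For $|I|\le d^{1/4}$ and $a\in\{0,1\}^I$,
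\begin{equation}\label{eq:pattern}
\nu_s(v_I=a)=2^{-|I|}\,\frac{f_{[d]\setminus I}(s-\ip{u_I}a)}{f_{[d]}(s)}+O(e^{-d^2}).
\end{equation}

We first show that a linear form that is almost integral on $W_0$ is, modulo $\Z^d$, close to a multiple of $u$.

\begin{lemma}\label{lem:rigid}
Let $N\le d^{10}$ be a power of two. If $\E_{\nu_0}\tn{\ip\theta v}^2\le(10N)^{-2}$, then $\theta\in tu+\zeta+\Z^d$ for some $t,\zeta$ with $|t|\le\kappa/(\gamma N)$ and $|\zeta|\le d^2/N$.
\end{lemma}

\begin{proof}
Cover $[d]$ by at most $1/\eta$ sets $J_1,J_2,\dots$ of size $2m$ that all contain a fixed set $J_0$ of size $m$. Let $k\le N$ be a power of two. Then $|\E_{\nu_0}\ee(\ip{k\theta}v)|\ge1-2\pi^2/100>1/2$. So \eqref{eq:mix} fails for $k\theta$, with $g=\phi_\gamma$ and $A=[d]$. As $u$ is mixing, for each $l\ge1$ there is a number $t_{k,l}$ with
\[
|t_{k,l}|\le\kappa/\gamma,\qquad \tn{k\theta_{J_l}-t_{k,l}u_{J_l}}<2\kappa .
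\]
Put $t_k=t_{k,1}$. Aperiodicity on $J_0$ gives $|t_{k,l}-t_k|<T$ and, for $k<N$, $|t_{2k}-2t_k|<T$. The first inequality implies $\tn{k\theta-t_ku}\le CT$. The second implies, by summing a geometric series, that $t=t_N/N$ satisfies $|t_k-kt|\le T$.

Let $\zeta\in[-\frac12,\frac12]^d$ be congruent to $\theta-tu$ modulo $\Z^d$. Then $\tn{k\zeta}\le CT$ for $k=1,2,4,\dots,N$. Let $I=\{i:|\zeta_i|>1/N\}$. For each $i\in I$, one of these $k$ has $\tn{k\zeta_i}\ge1/4$. Hence $|I|\le CT^2\log d\le d^{1/4}$. On $W_0$ we have $|t\ip uv|\le\kappa d/N$, and the coordinates outside $I$ contribute at most $d/N$ to $|\ip\zeta v|$. Therefore
\begin{equation}\label{eq:sparse}
\E_{\nu_0}\tn{\ip{\zeta_I}{v_I}}\le2\kappa d/N .
\end{equation}

Fix $i\in I$. At least three quarters of the patterns $a\in\{0,1\}^I$ satisfy $|\ip{u_I}{a-\frac12\one}|\le1$. For such an $a$, let $a'$ be obtained by flipping coordinate $i$. By \eqref{eq:pattern} and Lemma~\ref{lem:llt}, both patterns have probability at least $c2^{-|I|}$ under $\nu_0$. Moreover $\tn{\ip{\zeta_I}a}+\tn{\ip{\zeta_I}{a'}}\ge|\zeta_i|$. So \eqref{eq:sparse} gives $|\zeta_i|\le C\kappa d/N$, and $|\zeta|\le d^2/N$ follows.
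\end{proof}

Deleting an edge in $W_s$, or adding an edge in $W_{-s}$, subtracts an element of $W_s\cup(-W_{-s})$ from the degree sequence. These moves can make progress in every direction parallel to $F$.

\begin{lemma}\label{lem:steer}
For every unit vector $\xi\perp u$ and every $0<s\le d^{-100}$, there is an $a\in W_s\cup(-W_{-s})$ with $\ip\xi a\ge d^{-5}$.
\end{lemma}

\begin{proof}
We claim that $\E_{\nu_0}\ip\xi v^2\ge d^{-4}/1600$. Otherwise Lemma~\ref{lem:rigid} applies to $\theta=\xi/d$ with $2d^3\le N<4d^3$. It gives $\xi/d=tu+\zeta+y$ with $y\in\Z^d$ and $|\zeta|\le1/(2d)$. Then $\tn{tu}\le2/d$, so $|t|<T$ by aperiodicity. In this range $\tn{tu}\ge\sigma|t|$, because $u$ is spread. Hence $|t|=O(1/d)$ and $y=0$. Taking the inner product with $\xi$ gives $1/d\le|\zeta|$, a contradiction.

By \eqref{eq:pattern} with $|I|\le2$ and Lemma~\ref{lem:llt}, the expectations of $v_i$ and $v_iv_j$ under $\nu_{\pm s}$ differ from those under $\nu_0$ by $O(d^{-100})$. Let $a$ be, with equal probability, a sample from $\nu_s$ or the negative of a sample from $\nu_{-s}$. Then $Y=\ip\xi a$ satisfies $|\E Y|=O(d^{-99})$, $\E Y^2\ge cd^{-4}$ and $|Y|\le\sqrt d$. Thus
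\[
\E\max\{Y,0\}\ge\tfrac12\big(\E Y^2/\sqrt d-|\E Y|\big)\ge d^{-5}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(b)]
We keep $R=W_0$ as a reserve. By Lemma~\ref{lem:llt}, $|R|\le Cd\,2^{8m}$. For a hypergraph $H\subseteq Q\setminus R$, define its error as
\[
y=\sum_{v\in H}v+\frac12\sum_{v\in R}v-b .
\]
Start with $H=\{v\notin R:\ip uv>0\}$. The point $y+b$ differs from the points of $F$ only in the coefficients of vectors in $R$. Hence $|y|\le d^2+\sqrt d\,|R|\le2^{9m}$ and $\delta-2^{9m}\gamma\le\ip uy\le d^2$. Note that $\delta=2^{22m}\gamma$. We reduce the error in two steps, and remove what is left with the reserve.

\emph{Step 1.} Let $y'$ be the projection of $y$ to $u^\perp$. For $j=1,2,\dots$, as long as $|y'|>d^6$, apply Lemma~\ref{lem:steer} with $\xi=y'/|y'|$ and $s=3jd\gamma$. Delete or add the corresponding edge, so that $y$ becomes $y-a$. The move is available, because the windows used are disjoint from each other and from $R$. It lowers $|y'|^2$ by at least $2d^{-5}|y'|-d\ge d^{-5}|y'|$, and hence lowers $|y'|$ by at least $d^{-5}/2$. So the process stops within $2^{10m}$ moves, and $s$ stays below $d^{-100}$. Meanwhile $\ip uy$ decreases by at most $4d\,2^{20m}\gamma$. It ends at a value $\lambda\in[\delta/2,d^2]$.

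\emph{Step 2.} Let $k=2d^2$ and $s_j=2j\lambda/(k(k+1))$ for $1\le j\le k$. These numbers are at most $1$ and add up to $\lambda$. They are at least $2^{21m}\gamma$ apart from each other and from $0$, so the windows $W_{s_j}$ are disjoint and still untouched. Delete one edge from each. Now
\begin{equation}\label{eq:error}
|y|\le2d^6,\qquad|\ip uy|\le2d^3\gamma .
\end{equation}

\emph{Step 3.} It remains to show that the integer vector $b-\sum_{v\in H}v=\frac12\sum_{v\in R}v-y$ is the sum of a subset of $R$. A uniformly random subset has this sum with probability
\[
\int_{\R^d/\Z^d}\Phi(\theta)\,d\theta,\qquad\text{where }\ \Phi(\theta)=\ee(\ip\theta y)\prod_{v\in R}\cos(\pi\ip\theta v).
\]
The function $\Phi$ is $\Z^d$-periodic. The subset sums take at most $(|R|+1)^d\le2^{d^2}$ values, each with probability at most $\int|\Phi|$. Hence $\int|\Phi|\ge2^{-d^2}$.

Suppose that $|\Phi(\theta)|\ge e^{-d^2}$. Then $\sum_{v\in R}\tn{\ip\theta v}^2\le d^2$. Every point has $\nu_0$-measure at most $C2^{-8m}$, so Lemma~\ref{lem:rigid} applies with $d^9\le N<2d^9$. By periodicity we may assume that $\theta=tu+\zeta$ as in that lemma. Then $\ip\theta v=o(1)$ for all $v\in R$, and $\ip\theta y=o(1)$ by \eqref{eq:error}. All the cosines are positive, and $\operatorname{Re}\Phi(\theta)\ge|\Phi(\theta)|/2$. Consequently
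\[
\int\operatorname{Re}\Phi\ge\tfrac12\int|\Phi|-\tfrac32e^{-d^2}>0,
\]
and the required subset exists.
\end{proof}

\section{At least a $4^{-d-o(d)}$ fraction of the integer points are holes}\label{sec:lower}

The holes in~\cite{BEP} come from explicit faces of $\Zon$. We find ours by counting. We construct parallelepipeds near the boundary, with disjoint interiors, that occupy a $4^{-d-o(d)}$ fraction of the volume. On average they contain at least $d^{d/2}e^{-O(d)}$ integer points, but each contains only $e^{o(d\log d)}$ degree sequences. By Observation~\ref{obs:shell}, the following theorem completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
The polytope $\Zon$ has at least $4^{-d-o(d)}\vol\Zon$ holes.
\end{theorem}

In this section all constants are absolute, and $v$ ranges over $Q\setminus\{0\}$. We use the isomorphism $y\mapsto\bar y$ from Section~\ref{sec:dist} onto the $d$-dimensional space $V$. Note that $|\bar v|\le\sqrt n/2$, and put $a_v=\bar v/|\bar v|$.

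Let $\omega$ be uniform on the unit sphere of $V$. Its projections to a line and to a plane have the densities $c_1(1-|s|^2)^{(d-3)/2}$ and $c_2(1-|s|^2)^{(d-4)/2}$, where
\[
c_1^2=\frac{\Gamma(d/2)^2}{\pi\,\Gamma((d-1)/2)^2}=\frac{d-3/2+O(1/d)}{2\pi},\qquad c_2=\frac{d-2}{2\pi}.
\]
Put $\eps=1/(2c_1(2^d-1))$. For $d\le M\le d^3$, the slab $X_M=\{v:|\ip\omega{a_v}|\le M\eps\}$ contains about $M$ vectors on average. Let $D_M$ be the linear map of $V$ that fixes $\omega^\perp$ pointwise and multiplies $\omega$ by $\sqrt{3/(d-1)}/(M\eps)$. Define the operator
\[
\Sigma_M=\frac{d-1}M\sum_{v\in X_M}(D_Ma_v)(D_Ma_v)^\top .
\]

\begin{lemma}\label{lem:second}
With probability $1-o(1)$, every $v\in X_{d^3}$ has $|\bar v|\ge(1-o(1))\sqrt d/2$. Moreover, uniformly in $M$, the Frobenius norm satisfies
\[
\E\|\Sigma_M-I\|_F^2\le Cd^2/M+o(1).
\]
\end{lemma}

\begin{proof}
The vector $2\bar v$ is the projection to $V$ of $x=2(v,0)-\one$. Up to sign, $x$ is uniform on $\{\pm1\}^n\setminus\{\pm\one\}$. The symmetric group acts irreducibly on $V$, so $\E\,a_va_v^\top=I/d$. For independent $v,v'$, the inner product $\rho=\ip{a_v}{a_{v'}}$ therefore has $\E\rho^2=1/d$.

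By Hoeffding's inequality, $|\ip x\one|\le d^{3/5}$ and $|\ip x{a_{v'}}|\le d^{1/10}$ except with probability $e^{-cd^{1/5}}$. The first bound gives $|\bar v|=(1+o(1))\sqrt d/2$. This proves the first assertion, since each $v$ lies in $X_{d^3}$ with probability at most $d^3/(2^d-1)$. The two bounds together give $\rho=(1+o(1))\ip x{a_{v'}}/\sqrt d=o(1)$. For $v\ne v'$ we always have $1-\rho^2\ge n^{-6}$, because $n\bar v$ and $n\bar v'$ are linearly independent integer vectors. Using $\E\ip x{a_{v'}}^4\le3+o(1)$, we obtain
\begin{equation}\label{eq:rho}
\E\frac{1_{v\ne v'}}{\sqrt{1-\rho^2}}\le1+o(1),\qquad
\E\frac{\rho^2\,1_{v\ne v'}}{\sqrt{1-\rho^2}}\le\frac1d+\frac{3+o(1)}{2d^2}.
\end{equation}

Let $y_v=\ip\omega{a_v}/(M\eps)$. Up to relative errors $d^{O(1)}2^{-d}$, the density of $y_v$ on $[-1,1]$ is the constant $\mu=M/(2(2^d-1))$. To the same accuracy, for $v\ne v'$ the density of $(y_v,y_{v'})$ on $[-1,1]^2$ is $\mu^2c_2c_1^{-2}(1-\rho^2)^{-1/2}$. For $v,v'\in X_M$,
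\[
\ip{D_Ma_v}{D_Ma_{v'}}=\rho+\frac{3y_vy_{v'}}{d-1}+O(M^2\eps^2).
\]
Hence $\E\tr\Sigma_M=d+o(1)$. The terms with $v=v'$ contribute $O(d^2/M)$ to $\E\|\Sigma_M\|_F^2$. By \eqref{eq:rho}, the other terms contribute at most
\[
(d-1)^2\Big(1-\frac1{2d}+O(d^{-2})\Big)\Big(\frac1d+\frac{3+o(1)}{2d^2}+\frac{1+o(1)}{(d-1)^2}\Big)=d+o(1).
\]
The lemma follows from $\|\Sigma_M-I\|_F^2=\|\Sigma_M\|_F^2-2\tr\Sigma_M+d$.
\end{proof}

We now fix the parameters
\[
\ell=\log d,\qquad M_0=d\,\ell^{3/4},\qquad M_1=d\,\ell^{5/4},
\]
and the probability density
\[
\psi(s)=\Big(1-\frac1\ell\Big)\frac{1_{|s|\le M_0\eps}}{2M_0\eps}+\frac1\ell\cdot\frac{e^{-|s|/(M_1\eps)}}{2M_1\eps}.
\]
For $w\in V$ and unit vectors $\omega\in V$, put
\[
A(w)=\sum_v\psi(\ip w{a_v})\,|\bar v|\,a_va_v^\top,\qquad
\Pi_M(\omega)=\sum_v\exp\Big(-\frac{|\ip\omega{\bar v}|}{2\sqrt n\,M\eps}\Big).
\]
Let $r_d=2^{d-1}/\sqrt{2\pi}$.

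\begin{lemma}\label{lem:good}
With probability at least $1/2$, the vector $\omega$ satisfies
\[
\Pi_{M_0}(\omega)\le CM_0,\qquad\Pi_{M_1}(\omega)\le CM_1,\qquad\det A(\omega)\ge4^{-d-o(d)}\,r_d^{\,d}.
\]
\end{lemma}

\begin{proof}
The density of $\ip\omega{a_v}$ is at most $c_1$, so $\E\,\Pi_M\le2M\,\E(\sqrt n/|\bar v|)=O(M)$.

Choose $j_*$ with $d/\ell\le2^{j_*}<2d/\ell$. For $0\le j\le j_*$, let $n_j$ be the number of eigenvalues of $\Sigma_{2^jM_1}$ below $1/2$. By Lemma~\ref{lem:second}, $\E n_j\le C2^{-j}d\ell^{-5/4}+o(1)$. By Markov's inequality, with probability at least $1/2$ we have the two bounds on $\Pi$, the first assertion of Lemma~\ref{lem:second}, and
\begin{equation}\label{eq:event}
\|\Sigma_{M_0}-I\|_F^2\le Cd\ell^{-3/4},\qquad n_{j_*}=0,\qquad\sum_{j<j_*}2^jn_j\le Cd\ell^{-1/4}.
\end{equation}

Assume all of these. Since $\frac{\sqrt d}2\cdot\frac1{2\eps(d-1)}=(1+o(1))r_d$, there is an $r=(1-o(1))r_d$ such that
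\[
A(\omega)\succeq r\,D_{M_0}^{-1}\Sigma_{M_0}D_{M_0}^{-1},\qquad
A(\omega)\succeq r\,\ell^{-1}e^{-2^j}D_M^{-1}\Sigma_MD_M^{-1}\quad(M=2^jM_1,\ j\le j_*).
\]
Let $P=r^{-1}D_{M_0}A(\omega)D_{M_0}$, and let $\lambda_k$ denote the $k$-th smallest eigenvalue. For $M\ge M_0$ we have $D_{M_0}D_M^{-1}\succeq I$. Hence
\[
\lambda_k(P)\ge\lambda_k(\Sigma_{M_0}),\qquad\lambda_k(P)\ge\ell^{-1}e^{-2^j}\lambda_k(\Sigma_{2^jM_1}).
\]
By \eqref{eq:event}, the first inequality gives $\lambda_k(P)\ge1-\ell^{-1/4}$ for all but $O(d\ell^{-1/4})$ indices $k$. For each remaining $k$, let $j(k)\le j_*$ be the least $j$ with $\lambda_k(\Sigma_{2^jM_1})\ge1/2$. Then $-\log\lambda_k(P)\le\log(2\ell)+2^{j(k)}$, and at most $n_j$ indices have $j(k)=j+1$. Therefore $\log\det P\ge-Cd\ell^{-1/4}\log\ell=-o(d)$. Finally,
\[
\det A(\omega)=r^d\cdot\tfrac13(d-1)M_0^2\eps^2\cdot\det P\ge4^{-d-o(d)}\,r_d^{\,d}.\qedhere
\]
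\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose independent heights $h_v$ with density $\psi$. For each basis $\mathcal B\subseteq Q$ of $\R^d$, let $w_{\mathcal B}\in V$ be the solution of $\ip w{a_v}=h_v$ for $v\in\mathcal B$. Almost surely $\ip{w_{\mathcal B}}{a_v}\ne h_v$ for all $v\notin\mathcal B$. Define the \emph{tile}
\[
T_{\mathcal B}=\sum_{v:\ \ip{w_{\mathcal B}}{a_v}>h_v}v+\sum_{v\in\mathcal B}[0,v]\ \subseteq\ \Zon .
\]
For $b\in T_{\mathcal B}$, the displayed coefficients form the unique minimizer of $\sum_v|\bar v|h_vx_v$ subject to $\sum_vx_vv=b$ and $0\le x_v\le1$. This is complementary slackness, with dual solution $w_{\mathcal B}$. An interior point of $T_{\mathcal B}$ thus determines $\mathcal B$, so the tiles have disjoint interiors.

Fix a generic direction $\xi$. Assign to $T_{\mathcal B}$ the integer points $b$ for which $b+t\xi$ is interior to $T_{\mathcal B}$ for all small $t>0$. These are the integer points of a half-open parallelepiped, so there are exactly $|\det\mathcal B|=\vol T_{\mathcal B}$ of them. No point is assigned twice.

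Let $\Omega$ be the set of vectors $t\omega$ with $\frac12\le t\le1$ and $\omega$ as in Lemma~\ref{lem:good}. Call $\mathcal B$ \emph{shallow} if $w=w_{\mathcal B}$ lies in $\Omega$ and
\begin{equation}\label{eq:shallow}
\sum_{v\notin\mathcal B:\ |h_v|\ge|\ip w{a_v}|}|\ip w{a_v}|\le C_2M_0^2\eps,\qquad\sum_{v\in\mathcal B}|h_v|\le M_0^2\eps,
\end{equation}
where $C_2$ is a large constant. We will use twice that
\begin{equation}\label{eq:wo}
|\ip\omega{\bar v}|\le\sqrt n\,|\ip w{a_v}|\qquad\text{for } w=t\omega\in\Omega .
\end{equation}

\emph{Shallow tiles have large total volume.} The density of $w_{\mathcal B}$ at $w$ is $|\det(a_v)_{v\in\mathcal B}|\prod_{v\in\mathcal B}\psi(\ip w{a_v})$. Let $\bar Z\subseteq V$ be the image of $\Zon$. The Cauchy--Binet formula gives
\begin{equation}\label{eq:CB}
\E\sum_{\mathcal B:\ w_{\mathcal B}\in\Omega}\frac{\vol T_{\mathcal B}}{\vol\Zon}=\frac1{\vol\bar Z}\int_\Omega\det A(w)\,dw .
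\end{equation}
The mean of the support function of $\bar Z$ over the sphere is $\frac12\sum_v\E|\ip\omega{\bar v}|\le(1+o(1))r_d$. By Urysohn's inequality, a convex body has at most the volume of a ball of the same mean width, so $\vol\bar Z\le2^{o(d)}r_d^{\,d}\vol\Ball$. Further, $\vol\Omega\ge\frac14\vol\Ball$, and $A(t\omega)\succeq A(\omega)$ for $0<t\le1$. By Lemma~\ref{lem:good}, \eqref{eq:CB} is at least $4^{-d-o(d)}$.

Condition on the heights in $\mathcal B$, with $w_{\mathcal B}=t\omega\in\Omega$. For $s\ge0$ and $v\notin\mathcal B$,
\[
s\,\Pb(|h_v|\ge s)\le2M_0\eps\,e^{-s/(2M_0\eps)}+2\ell^{-1}M_1\eps\,e^{-s/(2M_1\eps)} .
\]
By \eqref{eq:wo}, the first sum in \eqref{eq:shallow} has expectation at most
\[
2\eps\big(M_0\Pi_{M_0}(\omega)+\ell^{-1}M_1\Pi_{M_1}(\omega)\big)=O(M_0^2\eps).
\]
So the first condition in \eqref{eq:shallow} holds with conditional probability at least $1/2$. Since $\E e^{|h_v|/(2M_1\eps)}\le2$, the second condition fails with unconditional probability at most $2^d\exp(-d\ell^{1/4}/2)$. The volumes of the tiles do not depend on the heights and add up to $\vol\Zon$, so this loss is negligible. We may therefore fix heights for which at least $4^{-d-o(d)}\vol\Zon$ integer points are assigned to shallow tiles.

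\emph{Shallow tiles contain few degree sequences.} Let $\mathcal B$ be shallow, with $w_{\mathcal B}=t\omega$, and let $H_0=\{v:\ip\omega{\bar v}>0\}$. For $b=\sum_vx_vv$ with $0\le x_v\le1$, the quantity
\[
\operatorname{sl}(b)=\sum_{v\in H_0}\ip\omega{\bar v}-\ip\omega{\bar b}=\sum_v|\ip\omega{\bar v}|\cdot|x_v-1_{v\in H_0}|
\]
depends only on $b$. In the defining representation of $b\in T_{\mathcal B}$, a coefficient $x_v$ with $v\notin\mathcal B$ differs from $1_{v\in H_0}$ only if $|h_v|\ge|\ip{w_{\mathcal B}}{a_v}|$. By \eqref{eq:shallow} and \eqref{eq:wo}, $\operatorname{sl}(b)\le(C_2+1)\sqrt n\,M_0^2\eps$ on $T_{\mathcal B}$.

If a hypergraph $H$ has its degree sequence in $T_{\mathcal B}$, the sum of $|\ip\omega{\bar v}|$ over the symmetric difference of $H$ and $H_0$ obeys the same bound. The number of such $H$ is thus at most
\[
e^{(C_2+1)M_0/2}\prod_v\Big(1+\exp\Big(-\frac{|\ip\omega{\bar v}|}{2\sqrt n\,M_0\eps}\Big)\Big)\le e^{(C_2+1)M_0/2+\Pi_{M_0}(\omega)}=e^{O(d\ell^{3/4})}.
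\]
There are at most $2^{d^2}/d!$ tiles. By \eqref{eq:vol} and Claim~\ref{cl:det}, the shallow tiles together contain at most
\[
\exp\big(-\tfrac12d\ell+O(d\ell^{3/4})\big)\vol\Zon
\]
degree sequences. This is negligible compared with $4^{-d-o(d)}\vol\Zon$, so almost all integer points assigned to shallow tiles are holes.
\end{proof}

Our arguments leave the subexponential factor in Theorem~\ref{thm:main} undetermined. In particular, we do not know whether the fraction of holes is $4^{-d}$ up to a polynomial factor. We also do not know whether the bound $O(\sqrt d)$ in Theorem~\ref{thm:dist} can be replaced by a constant.

\end{document}
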